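\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Cp}{\mathrm{Cap}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cap}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{remark}[equation]{Remark}

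\title{The Oka--Weil theorem for unbounded holomorphic functions of non-commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: Every holomorphic nc-function on a basic free open set, bounded or not, is shown to be a locally uniform limit of free polynomials. The Oka--Weil theorem holds on a bounded set of matrix tuples if and only if the set satisfies the identities of some matrix algebra; in particular it holds on every Euclidean compact set. We also obtain an Oka extension theorem, and a holomorphic functional calculus in every Banach algebra with a polynomial identity.

\section{Introduction}

\subsection{Holomorphic nc-functions and polynomial approximation}\label{s11}

Fix $d\ge2$. Write $\PP$ for the algebra of free polynomials in $x^1,\dots,x^d$, and $\M^d=\bigcup_n\M_n^d$ for the $d$-tuples of square complex matrices, with $\|x\|=\max_r\|x^r\|$. Topological terms refer to the Euclidean (disjoint union) topology unless the word ``free'' is attached. For $E\subseteq\M^d$ put $E_n=E\cap\M_n^d$, $E_{\le N}=\bigcup_{n\le N}E_n$ and $\|f\|_E=\sup_{x\in E}\|f(x)\|$. An empty supremum is $0$.

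An \emph{nc-domain} is an open set that is closed under direct sums and unitary conjugation. A function $f$ is \emph{graded} if it sends points of $\M^d_n$ into $\M_n$. It \emph{preserves intertwinings} if $Lx=yL$ implies $Lf(x)=f(y)L$. On an nc-domain $\Omega$ these two properties characterize the nc-functions. Those nc-functions that are holomorphic on each $\Omega_n$ form a Fr\'echet algebra $H(\Omega)$ under locally uniform convergence.

The \emph{basic free open sets} are the sets $G_\delta=\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix over $\PP$. They generate the \emph{free topology}. A function is \emph{free holomorphic} if each point of its domain lies in some $G_\delta$ on which it is a bounded nc-function. The \emph{hull} of a bounded set $E$ is
\[
\hat E=\{x\in\M^d:\ \|\delta(x)\|\le\|\delta\|_E\text{ for every matrix $\delta$ over }\PP\}.
\]

Agler and McCarthy \cite[Theorem 8.1]{AM} found a realization formula for the \emph{bounded} nc-functions on $G_\delta$, which exhibits them as limits of free polynomials. From it they derived an Oka--Weil theorem \cite[Theorem 9.7]{AM}: if $E=\hat E$ is free compact, then a function that is free holomorphic near $E$ is a uniform limit of free polynomials on $E$. Ball, Marx and Vinnikov \cite{BMV} generalized both results, the second to free compact sets closed under direct sums.

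Such sets turned out to be very small. Augat, Balasubramanian and McCullough \cite{ABM} showed that each lies in the hull of one of its points, and Kojin \cite{Ko} deduced that the function simply equals a polynomial there. As Pascoe \cite{Pas} observed, the theorem thus amounts to approximation at finitely many points. He also constructed an entire free holomorphic function that is unbounded on the row ball, so there is no general reduction to bounded functions on slightly smaller balls. Without a bound, one has Hermite interpolation at finitely many semisimple points, due to Klep, Vinnikov and Vol\v ci\v c \cite{KlVV}, and power series on balanced domains \cite{KVV}.

We remove both the free compactness and the boundedness hypotheses.

\begin{defin}\label{near}
A graded function $f$ is \emph{nc-holomorphic near} $X\subseteq\M^d$ if, for each $N$, there is an open set containing $X_{\le N}$ on which $f$ is holomorphic and preserves intertwinings.
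\end{defin}

This asks for no uniformity in the size of the matrices. It covers $H(\Omega)$ for every nc-domain $\Omega\supseteq X$. When $X=\hat E$, it also covers every function that is free holomorphic near $X$ (Remark \ref{freehol}). Our main result determines the sets on which the Oka--Weil theorem holds for this class.

\medskip
{\bf Theorem \ref{OW}.} For a non-empty bounded set $E\subseteq\M^d$ the following are equivalent.

(1) Every function that is nc-holomorphic near $\hat E$ is a uniform limit on $E$ of free polynomials.

(2) Every function in $H(\M^d)$ is bounded on $E$.

(3) For some $n$, each free polynomial that vanishes on $\M_n^d$ vanishes on $E$.
\medskip

Every compact set satisfies (3), and so does every set of commuting tuples. By \cite{ABM}, the sets in the earlier theorems satisfy (3) too. Matrix-valued functions can be treated entry by entry. The hull cannot be ignored, since pointwise approximation already fails on some nc-domains \cite{AM2}.

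The local characterization of free holomorphic functions in \cite{AM} has the following global counterpart.

\medskip
{\bf Theorem \ref{runge}.} Let $\Omega$ be an nc-domain that contains the hull of each of its compact subsets, for example $\Omega=G_\delta$. A graded function belongs to $H(\Omega)$ if and only if it is the locally uniform limit on $\Omega$ of a sequence of free polynomials.
\medskip

There is also a corona theorem that needs neither an upper nor a lower bound.

\medskip
{\bf Theorem \ref{corona}.} Let $\Omega$ be as in Theorem \ref{runge}, and let $\psi_1,\dots,\psi_k\in H(\Omega)$. The equation $\sum\omega_i\psi_i=1$ has a solution in $H(\Omega)$ if and only if $\bigcap_i\ker\psi_i(x)=0$ for every $x\in\Omega$.

\subsection{The structure of unbounded nc-functions}

An unbounded function has no contractive realization. However, the series in $\delta$ that a realization produces does survive, in the form of Oka's extension theorem. Let $y=(y^{ij})$ be a matrix of new variables with the same shape as $\delta$, and let $W=\{(x,y):\|y\|<1\}$.

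\medskip
{\bf Theorem \ref{oka}.} Every $f\in H(G_\delta)$ has the form $f(x)=\Phi(x,\delta(x))$ with $\Phi\in H(W)$. Hence $f(x)=\sum_{k\ge0}\Phi_k(x,\delta(x))$ locally uniformly, where $\Phi_k$ is a homogeneous free polynomial of degree $k$.
\medskip

Theorem \ref{OW} rests on a functional calculus. Taylor \cite{Ta} introduced algebras of holomorphic functions of matrices, and asked whether they support a version of the Shilov--Arens--Calder\'on theorem. Luminet \cite{Lu} proved that if a tuple in a Banach algebra has such a calculus, then the closed algebra it generates satisfies a polynomial identity. He obtained converses for topological subquotients of Banach Azumaya algebras, and for two generators satisfying the identities of $\M_2$. We prove the converse in general. By a \emph{matrix representation} we mean a continuous unital homomorphism into some $\M_n$.

\medskip
{\bf Theorem \ref{FC}.} Let $\fA$ be a unital Banach algebra that satisfies a polynomial identity, and let $a\in\fA^d$. Let $\Omega$ be an nc-domain containing $\pi(a)$ for every matrix representation $\pi$ of $\fA$. Then evaluation of polynomials at $a$ extends to a continuous homomorphism $f\mapsto f(a)$ from $H(\Omega)$ to $\fA$, with $\pi(f(a))=f(\pi(a))$ for every such $\pi$.
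\medskip

The difficulty is that the classical Oka--Weil theorem, followed by averaging over the unitary group, only gives approximants whose coefficients involve traces. We eliminate the traces by a transfinite induction over the shapes of block triangular matrices.

Several ideas are borrowed from the theory of polynomial identities. That Capelli polynomials absorb traces is due to Razmyslov and Zubrilin, and filtering an algebra by trace-absorbing ideals is a device of Kemer and Belov; see \cite{KKR}. The link between products of ideals and triangular matrices comes from Lewin \cite{Le}.

\section{Structure of the Paper}

Section \ref{s3} collects the tools: Capelli polynomials, Runge domains, and one estimate from several complex variables. Section \ref{s4} describes an nc-function on block triangular tuples in terms of its corners, and well-orders the shapes of these tuples.

Section \ref{s5} is the algebraic core. It gives conditions under which a prescribed corner comes from a free polynomial that vanishes on specified smaller shapes. In Section \ref{s6} we carry out the induction, and obtain an approximation theorem together with a norm estimate (Theorem \ref{main}).

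Section \ref{s7} contains the Oka--Weil theorem and the functional calculus. Section \ref{s8} contains the extension and corona theorems. Section \ref{s9} is an index.

\section{Basic Notions}\label{s3}

\subsection{Identities of matrices}\label{s31}

Let $I_n$ be the ideal of free polynomials that vanish on $\M_n^d$, and let $I_0=\PP$. These ideals decrease with $n$. An \emph{invariant} is a polynomial function on $\M_n^d$ that is constant on similarity classes.

We use Procesi's theorem \cite{Pr}: the algebra of invariants is generated by finitely many functions $\tr p(x)$ with $p\in\PP$, and each similarity-equivariant polynomial map $\M_n^d\to\M_n$ is a finite sum of invariants times free polynomials.

A tuple $y\in\M_n^d$ is \emph{irreducible} if it has no non-trivial invariant subspace. By Burnside's theorem this means that $y$ generates $\M_n$. Let $\Cp_n$ be the ideal spanned by the polynomials
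\[
\cp(u;w)=\sum_{\pi\in S_{n^2}}\operatorname{sgn}(\pi)\,w_0u_{\pi(1)}w_1u_{\pi(2)}\cdots u_{\pi(n^2)}w_{n^2},\qquad u_i,w_i\in\PP .
\]

\begin{lem}\label{cap}
(i) $\Cp_n\subseteq I_{n-1}$, and for $p\in\PP$ we have, on $\M_n^d$,
\begin{equation}\label{absorb}
n\,\tr(p)\,\cp(u;w)=\sum_{i=1}^{n^2}\cp(u_1,\dots,pu_i,\dots,u_{n^2};w).
\end{equation}

(ii) Let $y\in\M_n^d$ be irreducible. There is an invariant $\gamma$ with $\gamma(y)=1$ such that, for each equivariant polynomial map $F$, the product $\gamma F$ agrees on $\M_n^d$ with an element of $\Cp_n$.
\end{lem}

\begin{proof}
(i) An alternating $n^2$-linear map vanishes on $\M_{n-1}$. On $\M_n$ it factors through the top exterior power, and left multiplication by $A$ on $\M_n$ has trace $n\tr A$.

(ii) Choose the $u_i(y)$ to list the matrix units $e_{a_ib_i}$. Take $w_0(y)=e_{1a_1}$, $w_{n^2}(y)=e_{b_{n^2}1}$, and $w_i(y)=e_{b_ia_{i+1}}$ otherwise. Then $\cp(u;w)(y)=e_{11}$. Since $\M_n$ is simple, some $c\in\Cp_n$ has $c(y)=1$. Put $\gamma=\det c$. Then $\gamma F=c\cdot\operatorname{adj}(c)F$, and the conclusion follows from Procesi's theorem and \eqref{absorb}.
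\end{proof}

\subsection{Spectra and Runge domains}\label{s32}

Each $x\in\M^d$ is unitarily equivalent to a block upper triangular tuple with irreducible diagonal blocks. We call these blocks its \emph{factors}; they are unique up to similarity and order. Conjugating by diagonal matrices shows that the direct sum of the factors is a limit of tuples similar to $x$. A similarity-invariant set is \emph{saturated} if it contains a tuple exactly when it contains all the factors of that tuple.

For an open set $U$, let $U^\sim$ be the open set of tuples similar to points of $U$. A holomorphic function that preserves intertwinings on $U$ extends, by equivariance, to such a function on $U^\sim$. Each compact subset of $U^\sim$ is covered by finitely many conjugates of a compact subset of $U$. In particular, for an nc-domain $\Omega$ we may identify the Fr\'echet algebras $H(\Omega)$ and $H(\Omega^\sim)$.

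Seminorms on $\PP$ will always be submultiplicative. With $\rho$ denoting the spectral radius, put
\[
\Sigma(\nu)=\{x\in\M^d:\ \rho(p(x))\le\nu(p)\text{ for all }p\in\PP\},\qquad \Sigma(E)=\Sigma(\|\cdot\|_E).
\]
These sets are closed and saturated.

\begin{lem}\label{spec}
(i) Suppose each function $\tr p$ is bounded on $B\subseteq\M_n^d$. Then there is an $R$ such that every point of $B$ is similar to a tuple of norm at most $R$.

(ii) If $|\tr p(x)|\le C\nu(p)$ for all $p$, then $x\in\Sigma(\nu)$. If $x\in\Sigma(\nu)$ is irreducible, then there is a $C$ with $\|p(x)\|\le C\nu(p)$ for all $p$.

(iii) If $E$ is bounded and $\|p(x)\|\le C\|p\|_E$ for all $p$, then $x$ is similar to a point of $\hat E$.

(iv) Suppose $\nu$ vanishes on $I_n$. Then the irreducible points of $\Sigma(\nu)$ have size at most $n$, and there is a compact $K\subseteq\Sigma(\nu)$ with $\lim_j\nu(p^j)^{1/j}\le\|p\|_K$ for all $p$.
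\end{lem}

\begin{proof}
(i) The function $\kappa(x)=\inf_S\|S^{-1}xS\|$ is upper semicontinuous. Suppose $x_j\in B$ and $\kappa(x_j)\to\infty$. Choose $y_j$ similar to $x_j/\kappa(x_j)$ with $\|y_j\|\le2$, and let $y$ be a cluster point. Then $\kappa(y)\ge1$. But every non-empty word in $y$ has trace $0$, so these words span an algebra of nilpotent matrices. Hence $y$ is strictly triangularizable and $\kappa(y)=0$, a contradiction.

(ii) The first claim follows from $\rho(A)=\limsup|\tr A^j|^{1/j}$. For the second, each entry of $p(x)$ equals $\tr (pq)(x)$, where $q$ is a fixed polynomial whose value at $x$ is a matrix unit.

(iii) Evaluation at $x$ is a bounded unital homomorphism from the operator algebra $(\PP,\|\cdot\|_E)$ into a matrix algebra. It is therefore completely bounded, and so similar to a completely contractive homomorphism \cite[Proposition 8.11, Theorem 9.1]{Pau}.

(iv) Let $y$ be irreducible of size $m>n$. Lemma \ref{cap} gives $c\in\Cp_m\subseteq I_n$ with $c(y)=1$, so $y\notin\Sigma(\nu)$.

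The completion of $(\PP,\nu)$ satisfies the standard identity of degree $2n$. By Kaplansky's theorem on primitive algebras with a polynomial identity, and the Gelfand--Mazur theorem, its primitive quotients are algebras $\M_m$ with $m\le n$. The spectrum of an element is the union of its spectra in these quotients. By (ii), the quotient maps are evaluations at points of $\Sigma(\nu)_{\le n}$. Now apply (i).
\end{proof}

\begin{defin}\label{rd}
A \emph{Runge domain} is an open saturated set $D$ such that $\Sigma(K)\subseteq D$ for each compact $K\subseteq D$.
\end{defin}

The intersection of two Runge domains is a Runge domain. By Lemma \ref{spec}(ii), the ordinary polynomial hull of a compact set $K\subseteq\M_n^d$ lies in $\Sigma(K)$. So each level $D_n$ of a Runge domain is a polynomially convex open set in the classical sense.

\begin{lem}\label{exist}
(i) If an nc-domain $\Omega$ contains the hull of each of its compact subsets, then $\Omega^\sim$ is a Runge domain. This applies to every $G_\delta$.

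(ii) Let $\nu$ vanish on $I_n$, and let $U\supseteq\Sigma(\nu)_{\le N}$ be open and similarity-invariant. Then there is a Runge domain $D\supseteq\Sigma(\nu)$ with $D_{\le N}\subseteq U$.
\end{lem}

\begin{proof}
(i) The factors of $x$ lie in the hull of $\{x\}$. Conversely, if $\Omega^\sim$ contains the factors of $x$, then it contains their direct sum, and hence $x$. So $\Omega^\sim$ is saturated. For compact $K\subseteq\Omega^\sim$ there is a compact $K_1\subseteq\Omega$ with $\|p\|_K\le C\|p\|_{K_1}$ for all $p$. By Lemma \ref{spec}(ii) and (iii), the irreducible points of $\Sigma(K)$ are similar to points of $\hat K_1\subseteq\Omega$.

(ii) The ball $B=\{x:\|x\|<R\}$ is a basic free open set, so $B^\sim$ is a Runge domain. For large $R$ it contains $\Sigma(\nu)$, by Lemma \ref{spec}(i) and (iv). The set $\overline B_{\le N}\setminus U$ is compact and misses $\Sigma(\nu)$. So there are $p_1,\dots,p_m$ with $\nu(p_i)<1$ such that $\max_i\rho(p_i(x))>1$ on that set. Put
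\[
D=\{x\in B^\sim:\ \rho(p_i(x))<1\text{ for all }i\}.
\]
This set is open and saturated, contains $\Sigma(\nu)$, and has $D_{\le N}\subseteq U$. If $K\subseteq D$ is compact, then $\|p_i^j\|_K<1$ for large $j$, and so $\Sigma(K)\subseteq D$.
\end{proof}

\subsection{A commutative estimate}

Let $Z\subseteq\C^M$ be an algebraic set, possibly empty. Let $P$ be an $r'\times r$ matrix of ordinary polynomials, and let $s\ge1$. A map \emph{vanishes to order $s$ on $Z$} if its partial derivatives $\omega^{(\alpha)}$ vanish there for $|\alpha|<s$. Let $\cN$ be the module of polynomial maps $\eta:\C^M\to\C^r$ that satisfy $P\eta=0$ and vanish to order $s$ on $Z$. Put
\begin{equation}\label{theta}
\theta_K(\omega)=\|P\omega\|_K+\max_{|\alpha|<s}\|\omega^{(\alpha)}\|_{K\cap Z}.
\end{equation}

\begin{lem}\label{div}
Let $U\subseteq\C^M$ be open and polynomially convex. For each compact $K\subseteq U$ there are a compact $K'\subseteq U$ and a constant $C$ such that
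\[
\inf_{\eta\in\cN}\|\omega-\eta\|_K\le C\,\theta_{K'}(\omega)\qquad\text{for all }\omega\in\cO(U)^r .
\]
\end{lem}

\begin{proof}
Let $\cO_Z$ be the reduced structure sheaf of $Z$. Let $\cJ=\cO_Z[v_1,\dots,v_M]/(v)^s$, and let $g\in\cO$ act on $\cJ$ as multiplication by the Taylor polynomial of $g(z+v)$. The powers of $(v)$ filter $\cJ$, with quotients that are finite sums of copies of $\cO_Z$. So $\cJ$ is coherent, and it is the analytification of the module built in the same way from the coordinate ring of $Z$.

The map $\Theta\omega=(P\omega,\omega(z+v))$ is an $\cO$-linear map $\cO^r\to\cO^{r'}\oplus\cJ^r$. Since analytification is exact, its kernel is generated by $\cN$. By Cartan's Theorem B, each section of the kernel over $U$ is a holomorphic combination of a finite set of generators of $\cN$. By the classical Oka--Weil theorem, $\cN$ is dense among these sections.

By Theorem B again, $\Theta(\cO(U)^r)$ is the space of sections of the image sheaf. It is therefore closed in the canonical Fr\'echet topology \cite[Chapter V, \S6]{GR}. On $\cJ(U)$ this topology is locally uniform convergence of the coefficients on $Z\cap U$. Indeed, the latter topology is Fr\'echet because $Z$ is reduced \cite{GR}. It is no stronger than the canonical one, because local surjections $\cO^q\to\cJ$ are differential operators. Comparable Fr\'echet topologies coincide.

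The estimate now follows from the open mapping theorem applied to $\Theta$.
\end{proof}

\section{Block Triangular Tuples}\label{s4}

A \emph{type} is a sequence $\bn=(n_1,\dots,n_k)$ of positive integers. It has \emph{length} $k\ge 1$ and \emph{size} $|\bn|=\sum n_j$. Let $T_\bn\subseteq\M^d_{|\bn|}$ be the space of block upper triangular tuples with these block sizes.

Let $D$ be a Runge domain, and put $D_\bn=D_{n_1}\times\dots\times D_{n_k}$. Let $H_N(D)$ consist of the graded holomorphic functions on $D_{\le N}$ that preserve intertwinings. Take $x=(x_1,\dots,x_k)\in D_\bn$, and let $h_j$ be a $d$-tuple of $n_j\times n_{j+1}$ matrices. The bidiagonal tuple $B(x,h)$ with diagonal $x_1,\dots,x_k$ and superdiagonal $h_1,\dots,h_{k-1}$ lies in $D$. For $f\in H_N(D)$ and $|\bn|\le N$, define the \emph{corner}
\begin{equation}\label{corner}
\Delta_\bn f(x)[h]=f(B(x,h))_{1k}.
\end{equation}
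For $k=1$ this is just $f(x_1)$. We omit the subscript when the arguments determine it. The next lemma belongs to the standard difference calculus of \cite{Ta,KVV}. We include the proof to show that no levels beyond those displayed are used.

\begin{lem}\label{calc}
Let $f\in H_N(D)$, and assume that the types below have size at most $N$.

(i) $\Delta f(x)[h]$ is linear in each $h_j$. For $y\in D\cap T_\bn$, the matrix $f(y)$ is block upper triangular, and
\[
f(y)_{ij}=\sum_{i=i_0<\dots<i_m=j}\Delta f(y_{i_0i_0},\dots,y_{i_mi_m})[y_{i_0i_1},\dots,y_{i_{m-1}i_m}].
\]

(ii) For an $n_j\times n_{j+1}$ matrix $c$,
\begin{align*}
\Delta f(x)[\dots,h_{j-1},x_jc-cx_{j+1},h_{j+1},\dots]
={}&\Delta f(\dots,x_j,x_{j+2},\dots)[\dots,h_{j-1},ch_{j+1},\dots]\\
&-\Delta f(\dots,x_{j-1},x_{j+1},\dots)[\dots,h_{j-1}c,h_{j+1},\dots].
\end{align*}
When $j=k-1$, the matrix $c$ instead multiplies the first term on the right. When $j=1$, it multiplies the second term on the left.

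(iii) The coefficient of $t^m$ in $\Delta f(\dots,x_j+tv,\dots)[h]$ is
\[
\Delta f(\dots,x_j,\dots,x_j,\dots)[\dots,h_{j-1},v,\dots,v,h_j,\dots],
\]
where $x_j$ occurs $m+1$ times and $v$ occurs $m$ times.
\end{lem}

\begin{proof}
(i) The block $f(y)_{ij}$ is an entire function of the off-diagonal blocks of $y$. Conjugating by block scalar matrices shows that each monomial in its power series corresponds to an increasing path from $i$ to $j$. To find the contribution of one path, set the other off-diagonal blocks to zero and split off the unused diagonal blocks as direct summands.

(ii) Set $h_j=0$, and conjugate $B(x,h)$ by the identity matrix with $c$ added in block $(j,j+1)$. This creates the blocks $x_jc-cx_{j+1}$, $h_{j-1}c$ and $-ch_{j+1}$, in positions $(j,j+1)$, $(j-1,j+1)$ and $(j,j+2)$. Apply $f$ and compare $(1,k)$ blocks using (i).

(iii) With $c=1$, part (ii) expresses the difference between the values at $x_j+tv$ and at $x_j$ as a corner with the two arguments $x_j+tv,\,x_j$ and the direction $tv$. Iterate.
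\end{proof}

Give $\bn$ the weight $w_\bn(t)=\sum_jt^{n_j}$. Write $\bfm\prec\bn$ if $w_\bfm(t)<w_\bn(t)$ for large $t$, or if the weights are equal and $\bfm$ is lexicographically earlier. Polynomials with non-negative integer coefficients are well-ordered by eventual dominance, and each is the weight of finitely many types. So $\prec$ is a well-ordering. A type decreases when an entry is deleted, or is replaced by any number of smaller entries.

For $\ell\ge1$ put $\mu_j=\max(n_j,n_{j+1})$, and define the ideal
\begin{equation}\label{J}
J(\bn,\ell)=\Cp_{n_1}^\ell\,I_{\mu_1}\,\Cp_{n_2}^\ell\,I_{\mu_2}\cdots I_{\mu_{k-1}}\,\Cp_{n_k}^\ell .
\end{equation}

\begin{lem}\label{prod}
(i) If $q=b_1g_1b_2\cdots g_{k-1}b_k$ with $b_j\in\PP$ and $g_j\in I_{\mu_j}$, then
\[
\Delta_\bn q(x)[h]=b_1(x_1)\,\Delta g_1(x_1,x_2)[h_1]\,b_2(x_2)\cdots\Delta g_{k-1}(x_{k-1},x_k)[h_{k-1}]\,b_k(x_k).
\]

(ii) If $\bfm\prec\bn$ has length at most $\ell$, then $J(\bn,\ell)$ vanishes on $T_\bfm$.
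\end{lem}

\begin{proof}
(i) Expand the $(1,k)$ block of the product at $B(x,h)$. In a non-zero term, let $g_j$ contribute its $(\alpha_j,\beta_j)$ block, so that $1\le\alpha_1\le\beta_1\le\alpha_2\le\dots\le\beta_{k-1}\le k$. The $(j,j)$ and $(j+1,j+1)$ blocks of $g_j$ vanish. Thus $\alpha_j\ge j$ forces $\beta_j\ge j+1$, and $\beta_j\le j+1$ forces $\alpha_j\le j$. Induction from the two ends gives $(\alpha_j,\beta_j)=(j,j+1)$.

(ii) Take $q$ as in (i), with each $b_j$ a product of $\ell$ elements of $\Cp_{n_j}$. Suppose $q(y)\ne0$ for some $y\in T_\bfm$. A non-zero term in the block expansion follows a weakly increasing path with fewer than $\ell$ strict steps. So some factor of $b_j$ contributes a diagonal block, say at index $i_j$. Since $\Cp_{n_j}\subseteq I_{n_j-1}$, we have $m_{i_j}\ge n_j$.

Also $i_1\le\dots\le i_k$. If $i_j=i_{j+1}$, then $g_j$ contributes the diagonal block at that same index, so $m_{i_j}>\max(n_j,n_{j+1})$. Hence for each $i$ and large $t$,
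\[
\sum_{j:\,i_j=i}t^{n_j}\le t^{m_i},
\]
with equality only if the sum has a single term and $n_j=m_i$. Therefore either $w_\bn<w_\bfm$ for large $t$, or $\bfm=\bn$. Both contradict $\bfm\prec\bn$.
\end{proof}

\section{Polynomials with a Prescribed Corner}\label{s5}

Fix a type $\bn$, and let $X=\M_{n_1}^d\times\dots\times\M_{n_k}^d$. Corners take their values in the space $V$ of $\M_{n_1\times n_k}$-valued multilinear functions of $h_1,\dots,h_{k-1}$. We identify
\[
V=\M_{n_1}\otimes\C^d\otimes\M_{n_2}\otimes\dots\otimes\C^d\otimes\M_{n_k}
\]
by letting $a_1\otimes e_{r_1}\otimes a_2\otimes\dots\otimes a_k$ act as $h\mapsto a_1h_1^{r_1}a_2\cdots a_k$. Give $V$ the Hilbert--Schmidt norm. Let $\cA$ be the ring of polynomial functions on $X$, and let $\cE$ be the $\cA$-module of polynomial maps $X\to V$.

The product $\Gamma$ of the unitary groups of sizes $n_1,\dots,n_k$ acts on $X$ and $V$ by conjugation in each factor. Every corner $\Delta_\bn f$ is equivariant. For polynomial maps, equivariance under $\Gamma$ implies equivariance under the product of the general linear groups. Averaging over $\Gamma$ projects $\cE$ onto its equivariant elements, and does not increase the supremum norm on a $\Gamma$-invariant set.

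For $1\le j<k$, define
\[
(\partial_j\omega)(x)[\dots,h_{j-1},c,h_{j+1},\dots]=\omega(x)[\dots,h_{j-1},x_jc-cx_{j+1},h_{j+1},\dots].
\]
Let $\cW\subseteq\cE$ be the common kernel of these $\cA$-linear maps. Let $Z\subseteq X$ be the set where some $x_j$ is reducible; it is algebraic by Burnside's theorem. Let $\cN_s$ consist of the elements of $\cW$ that vanish to order $s$ on $Z$. Both $\cW$ and $\cN_s$ are stable under $\Gamma$.

\begin{prop}\label{key}
For each $\ell$ there is an $s\ge1$ such that every equivariant element of $\cN_s$ equals $\Delta_\bn q$ for some $q\in J(\bn,\ell)$.
\end{prop}

We first treat multiples of suitable invariants.

\begin{lem}\label{mult}
Let $\gamma(x)=\gamma_1(x_1)\cdots\gamma_k(x_k)$, where each $\gamma_j$ is as in Lemma \ref{cap}(ii). If $\omega\in\cW$ is equivariant, then $\gamma^{\ell+2}\omega\in\Delta_\bn J(\bn,\ell)$.
\end{lem}

\begin{proof}
Choose $c_j\in\Cp_{n_j}$ equal to $\gamma_j\cdot1$ on $\M^d_{n_j}$. Regard $R_j=\PP/I_{n_j}$ as an algebra of functions of $x_j$, so that
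\[
\cR=R_1\otimes\C^d\otimes R_2\otimes\dots\otimes\C^d\otimes R_k\subseteq\cE .
\]
An equivariant element of $\cE$ is a sum of tensors $F_1(x_1)\otimes e_{r_1}\otimes\dots\otimes F_k(x_k)$ with each $F_j$ equivariant. So $\gamma\omega\in\cR\cap\cW$.

\emph{Claim.} If $\eta\in\cR\cap\cW$, then $\gamma_2\cdots\gamma_k\,\eta$ is a sum of terms
\[
\Delta g_1(x_1,x_2)[h_1]\cdots\Delta g_{k-1}(x_{k-1},x_k)[h_{k-1}]\,b(x_k),\qquad g_j\in I_{\mu_j},\ b\in\PP .
\]

Granting this for $\eta=\gamma\omega$, Lemma \ref{prod}(i) shows that $\gamma^{\ell+2}\omega$ is a sum of corners of polynomials $c_1^{\ell+1}g_1c_2^\ell\cdots g_{k-1}c_k^\ell b$. These lie in $J(\bn,\ell)$.

We prove the claim by induction on $k$; it is trivial for $k=1$. Write
\[
\eta=\sum_\alpha a_\alpha\otimes e_{r_\alpha}\otimes\eta_\alpha,
\]
with the $a_\alpha\otimes e_{r_\alpha}$ linearly independent in $R_1\otimes\C^d$. For $j\ge2$ the map $\partial_j$ acts on the $\eta_\alpha$ alone. So each $\eta_\alpha$ satisfies the hypothesis of the claim for the type $(n_2,\dots,n_k)$. The equation $\partial_1\eta=0$ reads
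\begin{equation}\label{rel}
\sum_\alpha a_\alpha x_1^{r_\alpha}\otimes\eta_\alpha=\sum_\alpha a_\alpha\otimes x_2^{r_\alpha}\eta_\alpha .
\end{equation}

Let $\lambda:R_1\to\PP$ be a linear section of the quotient map, and put
\[
g_\alpha=\lambda(a_\alpha)x^{r_\alpha}-\lambda(a_\alpha x_1^{r_\alpha})\in I_{n_1}.
\]
In the rest of the proof, $\Delta p$ stands for $\Delta p(x_1,x_2)[h_1]$. The rule $\Delta(pq)=(\Delta p)q(x_2)+p(x_1)\Delta q$ gives
\[
\Delta g_\alpha=a_\alpha(x_1)h_1^{r_\alpha}+\bigl(\Delta\lambda(a_\alpha)\bigr)x_2^{r_\alpha}-\Delta\lambda(a_\alpha x_1^{r_\alpha}).
\]
Apply to \eqref{rel} the linear maps $a\otimes\zeta\mapsto(\Delta\lambda(a))\zeta$ and $a\otimes\zeta\mapsto\lambda(a)(x_2)\zeta$. We obtain
\[
\sum_\alpha(\Delta g_\alpha)\eta_\alpha=\eta,\qquad \sum_\alpha g_\alpha(x_2)\eta_\alpha=0 .
\]

If $n_1\ge n_2$, put $g'_\alpha=g_\alpha c_2\in I_{n_1}$. Then $\Delta g_\alpha'=\gamma_2\Delta g_\alpha$.

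If $n_1<n_2$, put $g'_\alpha=g_\alpha c_2-c_2g_\alpha$. This lies in $I_{n_2}$, because $c_2$ is scalar on $\M_{n_2}^d$. Since now $c_2(x_1)=0$, we have $\Delta g'_\alpha=\gamma_2\Delta g_\alpha-(\Delta c_2)g_\alpha(x_2)$.

In both cases $g_\alpha'\in I_{\mu_1}$ and $\sum_\alpha(\Delta g'_\alpha)\eta_\alpha=\gamma_2\eta$. The induction hypothesis, applied to the $\eta_\alpha$, proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
At each point outside $Z$, some function $\gamma$ as in Lemma \ref{mult} is non-zero. Since $\cA$ is Noetherian, finitely many such functions $\gamma_{(1)},\dots,\gamma_{(m)}$ have no common zero outside $Z$. Let $\mathfrak a$ be the ideal generated by their $(\ell+2)$-th powers. By the Artin--Rees lemma, $\cW\cap\mathfrak a^t\cE\subseteq\mathfrak a\cW$ for some $t$.

Each primary component of $\mathfrak a^t$ contains a symbolic power $\mathfrak p^{(s)}$ of a prime $\mathfrak p$ whose zero set lies in $Z$. By the Zariski--Nagata theorem \cite[Theorem 3.14]{Ei}, $\mathfrak p^{(s)}$ consists of the polynomials vanishing to order $s$ on that zero set. So for large $s$ we have $\cN_s\subseteq\cW\cap\mathfrak a^t\cE$.

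Thus each $\omega\in\cN_s$ can be written as $\sum_i\gamma_{(i)}^{\ell+2}\omega_i$ with $\omega_i\in\cW$. If $\omega$ is equivariant, averaging makes the $\omega_i$ equivariant, and Lemma \ref{mult} applies.
\end{proof}

\section{Approximation and Estimates on Runge Domains}\label{s6}

\begin{thm}\label{main}
For each $n$ there is an $N=N(n)\ge n$, depending only on $n$ and $d$, such that the following hold for every Runge domain $D$.

(a) Each $f\in H_N(D)$ is a locally uniform limit of free polynomials on $D_{\le n}$.

(b) Let $\nu$ be a seminorm that vanishes on $I_n$, with $\Sigma(\nu)\subseteq D$. Then there are a compact $K\subseteq D_{\le N}$ and a constant $C$ such that $\nu(p)\le C\|p\|_K$ for all $p\in\PP$.
\end{thm}

For a finite set $\cS$ of types, let
\[
I_\cS=\{p\in\PP:\ \Delta_\bfm p=0\text{ identically, for all }\bfm\in\cS\}.
\]
This space contains $I_m$ for large $m$. If $\cS$ is closed under passing to subsequences, then by Lemma \ref{calc}(i) it is the ideal of polynomials that vanish on every $T_\bfm$ with $\bfm\in\cS$.

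We shall find an integer $N_\cS$, at least the size of each type in $\cS$, such that the following hold for every Runge domain $D$.

\medskip
$(a_\cS)$ For $f\in H_{N_\cS}(D)$ there are $p_i\in\PP$ with $\Delta_\bfm p_i\to\Delta_\bfm f$ locally uniformly on $D_\bfm$, for all $\bfm\in\cS$.

$(b_\cS)$ If $\nu$ vanishes on $I_\cS$ and $\Sigma(\nu)\subseteq D$, then $\nu\le C\|\cdot\|_K$ for some $C$ and some compact $K\subseteq D_{\le N_\cS}$.
\medskip

The theorem is the case $\cS=\{(1),\dots,(n)\}$. Both statements are trivial for $\cS=\emptyset$. We argue by transfinite induction on the largest element $\bn$ of $\cS$, and use the notation of Section \ref{s5} for this $\bn$.

\subsection{Step 1}

In this step we choose the smaller set of types to which the induction hypothesis will be applied.

Let $\ell$ be the greatest length of a type in $\cS$. Put $J=J(\bn,\ell)$, and take $s$ from Proposition \ref{key}. By Lemma \ref{prod}(ii),
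\begin{equation}\label{harmless}
\Delta_\bfm J=0\qquad\text{for }\bfm\in\cS\setminus\{\bn\}.
\end{equation}
Let $L=s\max_{\bfm\in\cS}|\bfm|$, and let
\[
\cS'=\{\bfm:\ \bfm\prec\bn,\ |\bfm|\le L\}.
\]
This set is finite, is closed under subsequences, and contains $\cS\setminus\{\bn\}$. The induction hypothesis applies to it. Put $N=N_\cS=\max(L,N_{\cS'})$. Define $\theta_K$ by \eqref{theta}, with $P=(\partial_1,\dots,\partial_{k-1})$ and the present $Z$ and $s$.

\begin{lem}\label{small}
Let $f_i\in H_N(D)$, and suppose that $\Delta_\bfm f_i\to0$ locally uniformly for all $\bfm\in\cS'$. Then $\theta_K(\Delta_\bn f_i)\to0$ for every compact $K\subseteq D_\bn$.
\end{lem}

\begin{proof}
By Lemma \ref{calc}(ii), $\partial_j\Delta_\bn f_i\to0$ locally uniformly.

The set $K\cap Z$ lies in the $\Gamma$-orbit of finitely many compact subsets of $D_\bn$, on each of which some fixed $x_j$ belongs to a fixed $T_{(a,b)}$ with $a+b=n_j$. By equivariance it is enough to treat one of these subsets.

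By Lemma \ref{calc}(iii), a directional derivative of $\Delta_\bn f_i$ in $x_j$, of order less than $s$, is a constant times a block of a value of $f_i$. When $x_j\in T_{(a,b)}$, this value is taken at a point of $D\cap T_\bfm$, where $\bfm$ comes from $\bn$ by replacing $n_j$ with at most $s$ copies of $a,b$. So $\bfm\in\cS'$, and Lemma \ref{calc}(i) shows that $f_i\to0$ locally uniformly on $D\cap T_\bfm$.

Hence these derivatives tend to $0$, and by polarization so do all partial derivatives in $x_j$ of order less than $s$. The convergence is locally uniform in the other variables, which range over open sets. Cauchy's estimates therefore control the derivatives that involve those variables too.
\end{proof}

Taking $D=\M^d$ and a constant sequence, we see that $\Delta_\bn I_{\cS'}\subseteq\cN_s$. Proposition \ref{key} then gives
\begin{equation}\label{incl}
\Delta_\bn I_{\cS'}\subseteq\Delta_\bn J .
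\end{equation}

\subsection{Step 2}

We prove $(a_\cS)$. Let $f\in H_N(D)$, and take polynomials $p_i$ from $(a_{\cS'})$. Let $K\subseteq D_\bn$ be compact and $\Gamma$-invariant. The open set $D_\bn$ is polynomially convex. So Lemmas \ref{small} and \ref{div} give $\eta_i\in\cN_s$ with
\[
\|\Delta_\bn(f-p_i)-\eta_i\|_K\to0 .
\]
After averaging we may assume that $\eta_i$ is equivariant. By Proposition \ref{key}, $\eta_i=\Delta_\bn q_i$ with $q_i\in J$. Thus $\Delta_\bn(p_i+q_i)\to\Delta_\bn f$ on $K$.

By \eqref{harmless}, adding $q_i$ changes none of the other corners indexed by $\cS$. Exhausting each $D_\bfm$ by compact sets and choosing a diagonal sequence proves $(a_\cS)$.

\subsection{Step 3}

Let $\nu$ be as in $(b_\cS)$. In this step we find a compact $K\subseteq D_\bn$ such that
\begin{equation}\label{layer}
\nu(q)\le C\|\Delta_\bn q\|_K\qquad\text{for all }q\in I_{\cS'} .
\end{equation}
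The value of $C$ may change from line to line.

By \eqref{J}, each element of $J$ is a sum of \emph{elementary products}. In such a product each of the $k\ell$ Capelli factors is a single polynomial $\cp(u;w)$, and the remaining factors are elements $g_j\in I_{\mu_j}$. Define its \emph{cost} to be the product of the numbers $\nu(u_i)$, $\nu(w_i)$ and $\nu(g_j)$ over all these factors.

For $\omega$ in $\cM=\Delta_\bn J$, let $|\omega|$ be the infimum of the total cost of finite lists of elementary products $q_i$ with $\sum\Delta_\bn q_i=\omega$. This is a seminorm on the vector space $\cM$.

Let $q\in I_{\cS'}$. By \eqref{incl}, $\Delta_\bn q\in\cM$. For any list representing $\Delta_\bn q$, the difference $q-\sum q_i$ lies in $I_\cS$ by \eqref{harmless}, so $\nu$ vanishes on it. Hence
\begin{equation}\label{cost}
\nu(q)\le C\,|\Delta_\bn q|\qquad\text{for }q\in I_{\cS'} .
\end{equation}

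By Lemma \ref{prod}(i), the Capelli factors in the $j$-th group enter $\Delta_\bn q_i$ only through their values at $x_j$. Apply \eqref{absorb} to one of them. It follows that $\cM$ is closed under multiplication by $\tr p(x_j)$, and that
\begin{equation}\label{trb}
|\tr p(x_j)\cdot\omega|\le n_j\,\nu(p)\,|\omega|\qquad\text{for }p\in\PP,\ \omega\in\cM .
\end{equation}

\begin{lem}\label{inv}
There is a compact $K_1\subseteq D_\bn$ such that $|\phi\omega|\le C\|\phi\|_{K_1}|\omega|$ for all $\Gamma$-invariant $\phi\in\cA$ and all $\omega\in\cM$.
\end{lem}

\begin{proof}
We may assume that $|\cdot|$ is not identically zero. Choose functions $\tau_1,\dots,\tau_M$ of the form $\tr p(x_j)$ that generate the invariants. The quotient map of a reductive group action is surjective \cite[Theorem 1.1]{MFK}. So $Y=\tau(X)$ is the algebraic subset of $\C^M$ defined by the relations among the $\tau_i$.

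By \eqref{trb}, the multiplications by the $\tau_i$ generate a commutative unital Banach algebra $\fB$ of operators on the Hausdorff completion of $\cM$. Their joint spectrum $S$ in $\fB$ is a compact polynomially convex subset of $Y$. If $\tau(x)\in S$, then evaluation at $x$ defines a character of $\fB$, so \eqref{trb} gives $|\tr p(x_j)|\le n_j\nu(p)$ for all $p$ and $j$. By Lemma \ref{spec}(ii), each $x_j$ lies in $\Sigma(\nu)$. Thus $\tau^{-1}(S)\subseteq D_\bn$.

Let $O_0$ be a bounded open neighborhood of $S$. By Lemma \ref{spec}(i) there is a compact $K_0\subseteq X$ with $\tau(K_0)\supseteq Y\cap O_0$. The compact set $\tau(K_0\setminus D_\bn)$ misses $S$. Choose a polynomially convex open set $O$, with $S\subseteq O\subseteq O_0$, that also misses it.

The commutative functional calculus \cite{AC} gives a compact $Q\subseteq O$ with $\|F(\tau)\|_\fB\le C\|F\|_Q$ for all polynomials $F$ on $\C^M$. The left side is unchanged if we add to $F$ a polynomial vanishing on $Y$. Apply Lemma \ref{div} with $P=0$, $s=1$, and $Y$ in place of $Z$. It gives a compact $Q'\subseteq O$ such that
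\[
\|F(\tau)\|_\fB\le C\|F\|_{Q'\cap Y}\le C\|F\circ\tau\|_{K_1},\qquad K_1=K_0\cap\tau^{-1}(Q')\subseteq D_\bn .\qedhere
\]
\end{proof}

Enlarge $K_1$ to be $\Gamma$-invariant. Choose $\omega_1,\dots,\omega_r\in\cM$ that generate the module $\cA\cM$. Each $\omega\in\cM$ is then $\sum\phi_i\omega_i$ with $\phi_i\in\cA$.

Apply Lemma \ref{div} with $Z=\emptyset$ to the matrix whose columns are the $\omega_i$. It gives a compact $K\subseteq D_\bn$ and a constant $C$, both independent of $\omega$, such that for any $\varepsilon>0$ the $\phi_i$ can be chosen with $\|\phi_i\|_{K_1}\le C\|\omega\|_K+\varepsilon$. Since $\omega$ and the $\omega_i$ are equivariant, averaging makes the $\phi_i$ invariant and preserves this bound. Lemma \ref{inv} now gives $|\omega|\le C\|\omega\|_K$. Together with \eqref{cost}, this proves \eqref{layer}.

\subsection{Step 4}

We prove $(b_\cS)$. By \eqref{corner} and \eqref{layer}, there is a compact $K_2\subseteq D_{|\bn|}$ such that $\nu(q)\le C\|q\|_{K_2}$ for $q\in I_{\cS'}$. Put
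\[
\nu'(p)=\max(\nu(p),\|p\|_{K_2}),\qquad \nu''(p)=\inf_{q\in I_{\cS'}}\nu'(p-q).
\]
Both are submultiplicative, because $I_{\cS'}$ is an ideal.

Take a compact $K_3\subseteq\Sigma(\nu)$ from Lemma \ref{spec}(iv). If $x\in\Sigma(\nu')$, then for all $p$,
\[
\rho(p(x))\le\lim_j\nu'(p^j)^{1/j}\le\|p\|_{K_2\cup K_3}.
\]
Hence $\Sigma(\nu'')\subseteq\Sigma(\nu')\subseteq\Sigma(K_2\cup K_3)\subseteq D$. By $(b_{\cS'})$, $\nu''\le C\|\cdot\|_{K_4}$ for some compact $K_4\subseteq D_{\le N}$.

For $p\in\PP$ and $q\in I_{\cS'}$,
\[
\nu(p)\le\nu(p-q)+C\|q\|_{K_2}\le(1+C)\,\nu'(p-q)+C\|p\|_{K_2}.
\]
Taking the infimum over $q$ gives $\nu\le C\|\cdot\|_{K_2\cup K_4}$. This completes the induction and the proof of Theorem \ref{main}. \qed

\section{The Oka--Weil Theorem and the Functional Calculus}\label{s7}

\begin{thm}\label{runge}
Let $\Omega$ be an nc-domain that contains the hull of each of its compact subsets, for example $\Omega=G_\delta$. A graded function belongs to $H(\Omega)$ if and only if it is the locally uniform limit on $\Omega$ of a sequence of free polynomials.
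\end{thm}

\begin{proof}
Such limits are holomorphic and preserve intertwinings. Conversely, extend $f\in H(\Omega)$ to $\Omega^\sim$, which is a Runge domain by Lemma \ref{exist}(i). A compact set meets only finitely many levels, so Theorem \ref{main}(a) gives approximation on each member of a compact exhaustion.
\end{proof}

\begin{prop}\label{gen}
Let $\fB$ be a Banach algebra generated by $1$ and a $d$-tuple $c$. Suppose that $\nu(p)=\|p(c)\|$ vanishes on $I_n$. Consider the functions $f$ that are nc-holomorphic near $\Sigma(\nu)$, with the open sets in Definition \ref{near} similarity-invariant. Evaluation of polynomials at $c$ extends to a homomorphism $f\mapsto f(c)\in\fB$ on these functions, and $\pi(f(c))=f(\pi(c))$ for every matrix representation $\pi$ of $\fB$. The homomorphism is continuous on $H(\Omega)$ for every similarity-invariant nc-domain $\Omega\supseteq\Sigma(\nu)$.
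\end{prop}

\begin{proof}
Let $m\ge N(n)$. By Lemma \ref{exist}(ii) there is a Runge domain $D\supseteq\Sigma(\nu)$ with $f\in H_{N(m)}(D)$. By Theorem \ref{main}(a) there are polynomials $p_i$ that converge to $f$ locally uniformly on $D_{\le m}$. By Theorem \ref{main}(b), $p_i(c)$ converges in $\fB$. Applying (b) on the intersection of two such domains shows that the limit does not depend on $m$, $D$ or the $p_i$. Call it $f(c)$.

Sums and products of approximants are approximants, so this is a homomorphism. If $\pi$ is a matrix representation, then $\pi(c)\in\Sigma(\nu)$. Taking $m$ at least the size of $\pi$ gives $\pi(f(c))=\lim p_i(\pi(c))=f(\pi(c))$. Finally, one $D$ serves for all $f\in H(\Omega)$, and then (b) gives $\|f(c)\|\le C\|f\|_K$ with $K\subseteq\Omega$ compact.
\end{proof}

\begin{thm}\label{OW}
For a non-empty bounded set $E\subseteq\M^d$ the following are equivalent.

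(1) Every function that is nc-holomorphic near $\hat E$ is a uniform limit on $E$ of free polynomials.

(2) Every function in $H(\M^d)$ is bounded on $E$.

(3) For some $n$, each free polynomial that vanishes on $\M_n^d$ vanishes on $E$.
\end{thm}

\begin{proof}
(1) implies (2), because polynomials are bounded on $E$.

That (2) implies (3) is essentially Luminet's necessary condition \cite{Lu}; see also \cite{Pas}. Suppose (3) fails. Choose inductively $n_j\ge j$, $q_j\in I_{n_j}$ and $x_j\in E$, so that $n_j$ exceeds the sizes of $x_1,\dots,x_{j-1}$ and
\[
\|q_j(x_j)\|>j+\Bigl\|\sum_{i<j}q_i(x_j)\Bigr\|.
\]
The sum $f=\sum q_j$ is finite at each level, so $f\in H(\M^d)$. But $\|f(x_j)\|>j$.

Now assume (3), and let $f$ be nc-holomorphic near $\hat E$. Shrink the open sets $U^{(N)}$ of Definition \ref{near} so that $U^{(N)}\subseteq\M^d_{\le N}$ and $U^{(N+1)}_{\le N}\subseteq U^{(N)}$. The equivariant extensions of $f$ to the sets $(U^{(N)})^\sim$ are then compatible. They define a single function $\tilde f$, which agrees with $f$ on $\hat E$.

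Let $x\in\Sigma(E)_{\le N}$. The hull $\hat E$ is closed under direct sums. So by Lemma \ref{spec}(ii) and (iii), the direct sum of the factors of $x$ is similar to a point of $\hat E$. Hence $x\in(U^{(N)})^\sim$.

Let $\fB$ be the closure of $\PP$ in the supremum norm on $E$, and let $c$ be the tuple of coordinate functions. Proposition \ref{gen} provides an element $\tilde f(c)\in\fB$. Evaluation at $x\in E$ is a matrix representation of $\fB$, so the value of $\tilde f(c)$ at $x$ is $f(x)$. Thus $f|_E\in\fB$.
\end{proof}

\begin{remark}\label{freehol}
A function $\phi$ that is free holomorphic on a free open set containing $\hat E$ is nc-holomorphic near $\hat E$. Indeed, for $x,y\in\hat E$ the point $x\oplus y\in\hat E$ lies in some $G_\delta$ on which $\phi$ is a bounded nc-function, and hence holomorphic \cite{AM}. Both $x$ and $y$ lie in this $G_\delta$. The union of the resulting sets $G_\delta\times G_\delta$ is a neighborhood of the compact set $\hat E_{\le N}\times\hat E_{\le N}$. It therefore contains $U\times U$ for some open $U\supseteq\hat E_{\le N}$.

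If $E$ is free compact but fails (3), then by Theorem \ref{OW} some entire nc-function cannot be approximated on $E$. We do not know whether approximation always holds on such a set for the smaller class of functions that are free holomorphic near $\hat E$. For bounded functions on a set $G_\delta\supseteq E$ it does \cite{AM,Ko}.
\end{remark}

The next proof uses a consequence of Kemer's representability theorem: a finitely generated complex algebra with a polynomial identity satisfies all the identities of some $\M_n$ (see \cite{KKR}). The device of adjoining generators is due to Arens and Calder\'on \cite{AC}.

\begin{thm}\label{FC}
Let $\fA$ be a unital Banach algebra that satisfies a polynomial identity, and let $a\in\fA^d$. Let $\Omega$ be an nc-domain containing $\pi(a)$ for every matrix representation $\pi$ of $\fA$. Then evaluation of polynomials at $a$ extends to a continuous homomorphism $f\mapsto f(a)$ from $H(\Omega)$ to $\fA$, with $\pi(f(a))=f(\pi(a))$ for every such $\pi$.
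\end{thm}

\begin{proof}
We may assume $\Omega=\Omega^\sim$. Let $c$ be an $e$-tuple consisting of $a$ followed by finitely many further elements of $\fA$. Put $\nu_c(p)=\|p(c)\|$; by Kemer's theorem it vanishes on some $I_n$. Let $\Omega^c\subseteq\M^e$ be the similarity-invariant nc-domain of tuples whose first $d$ entries form a point of $\Omega$. By Proposition \ref{gen} in $e$ variables, it suffices to find $c$ with $\Sigma(\nu_c)\subseteq\Omega^c$.

The set $\Omega^c$ contains any tuple whose factors it contains. By Lemma \ref{spec}(ii), if $\Sigma(\nu_c)$ has an irreducible point of size $k$, then $\M_k$ satisfies the identity of $\fA$. This bounds $k$ independently of $c$. So it is enough to show, for each fixed $k$, that
\[
B(c)=\Sigma(\nu_c)_k\setminus\Omega^c
\]
is empty for some $c$. It then remains empty when $c$ is enlarged.

Suppose $B(c)$ is never empty. Let $T(c)$ be the set of functions $t:\fA\to\C$ with $|t(u)|\le k\|u\|$ for all $u$, for which there is an $x\in B(c)$ satisfying $t(p(c))=\tr p(x)$ for all $p$. The sets $T(c)$ are non-empty and decrease as $c$ grows. They are compact in the topology of pointwise convergence, because $B(c)$ is the similarity orbit of a compact set by Lemma \ref{spec}(i). Let $t$ belong to all of them.

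Then $t$ is a bounded linear trace, and the bilinear form $t(uv)$ has rank at most $k^2$. Its radical $\mathfrak r$ is thus a closed ideal of finite codimension. Choose $c$ so that it spans $\fA/\mathfrak r$, and choose $x\in B(c)$ that represents $t$. Since $B(c)$ is closed and similarity-invariant, we may replace $x$ by the direct sum of its factors.

The trace form is non-degenerate on the semisimple algebra generated by $x$. So $p(c)\in\mathfrak r$ implies $p(x)=0$. Hence $p(c)+\mathfrak r\mapsto p(x)$ defines a matrix representation $\pi$ of $\fA$ with $\pi(a)\notin\Omega$, a contradiction.
\end{proof}

\section{Oka Extension and the Corona Problem}\label{s8}

Recall that $W=\{(x,y):\|y\|<1\}$, where $y$ is a matrix of variables of the same shape as $\delta$. It is a basic free open set.

\begin{thm}\label{oka}
Every $f\in H(G_\delta)$ has the form $f(x)=\Phi(x,\delta(x))$ with $\Phi\in H(W)$. Hence $f(x)=\sum_{k\ge0}\Phi_k(x,\delta(x))$ locally uniformly, where $\Phi_k$ is a homogeneous free polynomial of degree $k$.
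\end{thm}

\begin{proof}
Let $(L_j)$ be a compact exhaustion of $W$. For $p\in\PP$ put
\[
\nu_j(p)=\inf\{\|P\|_{L_j}:\ P\text{ a free polynomial with }P(x,\delta(x))=p(x)\}.
\]
This quotient seminorm vanishes on some $I_n$. If $z\in\Sigma(\nu_j)$, then $(z,\delta(z))\in\Sigma(L_j)\subseteq W^\sim$, so $z\in G_\delta^\sim$. By Theorem \ref{main}(b), $\nu_j$ is continuous for the topology of $H(G_\delta)$.

By Theorem \ref{runge} there are polynomials $p_j\to f$ in $H(G_\delta)$. Passing to a subsequence, we may assume $\nu_j(p_{j+1}-p_j)<2^{-j}$. Choose $P_j$ with $P_j(x,\delta(x))=p_{j+1}(x)-p_j(x)$ and $\|P_j\|_{L_j}<2^{-j}$. Then $\Phi=p_1+\sum_jP_j$ converges in $H(W)$, and $\Phi(x,\delta(x))=f(x)$.

Each level of $W$ is balanced, so the homogeneous expansion $\Phi=\sum\Phi_k$ converges locally uniformly. Each $\Phi_k$ is a limit of homogeneous free polynomials of degree $k$. These form a finite dimensional space, so $\Phi_k$ is one of them.
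\end{proof}

\begin{thm}\label{corona}
Let $\Omega$ be as in Theorem \ref{runge}, and let $\psi_1,\dots,\psi_k\in H(\Omega)$. The equation $\sum\omega_i\psi_i=1$ has a solution in $H(\Omega)$ if and only if $\bigcap_i\ker\psi_i(x)=0$ for every $x\in\Omega$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, let $(K_j)$ be a compact exhaustion of $\Omega$, and let $\fB_j$ be the closure of $\PP$ in the supremum norm on $K_j$. It contains the restrictions of the $\psi_i$, by Theorem \ref{runge}.

Suppose these lie in a maximal left ideal of $\fB_j$. As in Lemma \ref{spec}(iv), the quotient module is finite dimensional. So there are a matrix representation $\pi$ and a vector $v\ne0$ with $\pi(\psi_i)v=0$ for all $i$. By Lemma \ref{spec}(iii), after a similarity $\pi$ acts on polynomials as evaluation at a point $z\in\hat K_j\subseteq\Omega$. By Theorem \ref{runge}, $\pi(\psi_i)=\psi_i(z)$, which contradicts the hypothesis. Writing $\psi$ for the column of the $\psi_i$, we conclude that there is a row $\alpha_j$ over $\fB_j$ with $\alpha_j\psi=1$.

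We patch these solutions by the method of Arens \cite{Ar}. Put $\omega^{(0)}=0$ and
\[
\omega^{(j)}=\omega^{(j-1)}+(1-\omega^{(j-1)}\psi)\beta_j,
\]
where $\beta_j$ is a row of free polynomials. Then $1-\omega^{(j)}\psi=(1-\omega^{(j-1)}\psi)(1-\beta_j\psi)$. So we may choose $\beta_j$ close enough to $\alpha_j$ that
\[
\|\beta_j\|_{K_j}\le\|\alpha_j\|+1,\qquad\|1-\omega^{(j)}\psi\|_{K_j}\le\frac{2^{-j}}{\|\alpha_{j+1}\|+1}.
\]
It follows that $\|\omega^{(j+1)}-\omega^{(j)}\|_{K_j}\le2^{-j}$. The limit $\omega$ is a row over $H(\Omega)$ with $\omega\psi=1$.
\end{proof}

\section{Index}\label{s9}

\subsection{Notation}

\noindent
$\PP$, $E_n$, $E_{\le N}$, $H(\Omega)$, $G_\delta$, $\hat E$: Subsection \ref{s11}\\
$I_n$, $\cp$, $\Cp_n$: Subsection \ref{s31}\\
$U^\sim$, $\Sigma(\nu)$, $\Sigma(E)$: Subsection \ref{s32}\\
$\theta_K$: \eqref{theta}\\
$T_\bn$, $D_\bn$, $H_N(D)$, $\Delta_\bn$, $\prec$, $J(\bn,\ell)$: Section \ref{s4}\\
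$X$, $\Gamma$, $\cA$, $\cE$, $\partial_j$, $\cW$, $Z$, $\cN_s$: Section \ref{s5}\\
$N(n)$, $I_\cS$: Section \ref{s6}

\subsection{Definitions}

\noindent
nc-holomorphic near a set: Definition \ref{near}\\
factor, saturated: Subsection \ref{s32}\\
Runge domain: Definition \ref{rd}\\
type, corner: Section \ref{s4}

\end{document}
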